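\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fps}{\mathbb F_p^\times}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Multiplicative growth of difference sets\\beyond the cubic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a subset of a prime field $\Fp$. We show that for every $\varepsilon>0$, the product of a bounded number of copies of $A-A$ has
\[
 \gg_\varepsilon\min\{|A|^{36/11-\varepsilon},\,p^{3/4}\}
\]
elements. We also show that if the nonzero differences of $A$ lie in a multiplicative subgroup $H$ with $|H|\le p^{3/4}$, then $|A|\ll|H|^{11/36+o(1)}$. The usual argument, even with the recent Szemer\'edi--Trotter theorem over prime fields, stops at the exponents $3$ and $1/3$.

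The main step is a proof of the Solymosi--Tardos bound for rich M\"obius transformations in large positive characteristic. It uses an auxiliary polynomial in four variables and its derivatives along a pencil of planes, extending a method of Lewko. It follows that Rudnev's lower bound $|A|^{24/11-o(1)}$ for the number of cross-ratios holds in characteristic $p$ whenever $|A|<p^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

The sum--product phenomenon predicts that a set built by addition should grow quickly under multiplication. Difference sets are a basic test case. Balog, Roche-Newton and Zhelezov~\cite{BRZ} conjectured that, for a finite set $A$ of real numbers, the product of sufficiently many copies of $A-A$ is larger than any prescribed power of $|A|$. We study the same question over prime fields, where no ordering is available and where there are many finite sets that are closed under multiplication.

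Throughout, $p$ is a prime. For $A\subseteq\Fp$ and $k\ge1$, write
\[
 (A-A)^{(k)}=\{(a_1-b_1)\cdots(a_k-b_k):a_i,b_i\in A,\ a_i\ne b_i\}.
\]
One expects $(A-A)^{(k)}$ to exceed any given power of $|A|$ when $k$ is large, until the size of the field intervenes. In particular, if $H\le\Fps$ has order at most $p^{3/4}$ and $A-A\subseteq H\cup\{0\}$, one expects $|A|\le|H|^{o(1)}$. Both statements are open.

Shkredov~\cite{Sh16} approached these questions through the set
\[
 R(A)=\Bigl\{\frac{a-b}{c-b}:a,b,c\in A\text{ distinct}\Bigr\},
\]
which satisfies $R(A)=1-R(A)$. If $A-A\subseteq H\cup\{0\}$, then $R(A)\subseteq H\cap(1-H)$. The latter set has $O(|H|^{2/3})$ elements when $|H|\le p^{3/4}$, by work of Garc\'ia and Voloch~\cite{GV}; see also Heath-Brown and Konyagin~\cite{HBK}. Recently, Lewko~\cite{Lewko} and, independently, Miao and Xie~\cite{MX} proved the Szemer\'edi--Trotter theorem over prime fields. For small sets, the usual count of collinear triples in $A\times A$ now gives $|R(A)|\gg|A|^2/\log|A|$. This leads to $|A|\le|H|^{1/3+o(1)}$ and to nearly cubic growth of $(A-A)^{(k)}$. The lower bound for $R(A)$ cannot be improved by a power, since $|R(A)|\ll|A|^2$ for an arithmetic progression.

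Our first result passes the cubic threshold.

\begin{theorem}\label{thm:growth}
For every $\varepsilon>0$ there is an integer $k=k(\varepsilon)$ such that, for every prime $p$ and every $A\subseteq\Fp$ with $|A|\ge2$,
\[
 |(A-A)^{(k)}|\gg_\varepsilon\min\{|A|^{36/11-\varepsilon},\,p^{3/4}\}.
\]
\end{theorem}

The corresponding statement for subgroups loses only a logarithm.

\begin{theorem}\label{thm:subgroup}
Let $H\le\Fps$ have order $d\le p^{3/4}$. If $A\subseteq\Fp$ satisfies $A-A\subseteq H\cup\{0\}$, then
\[
 |A|\ll d^{11/36}(\log 2d)^{1/4}.
\]
\end{theorem}

For comparison, Hanson and Petridis~\cite{HP} proved $|A|(|A|-1)\le d$ for every proper subgroup, and Cochrane~\cite{Cochrane} recently obtained $|A|\ll d^{2/5}$ for the quadratic residues. Our exponent $11/36=0.3055\ldots$ is smaller, but we require the index to be at least about $p^{1/4}$. In Theorem~\ref{thm:stability} we show that the same bound holds when only slightly more than three quarters of the differences lie in $H$.

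To prove these results, we replace $R(A)$ by the set of cross-ratios. For distinct elements $a,b,c,t$ of a field, put
\[
 [a,b,c;t]=\frac{(t-a)(b-c)}{(t-c)(b-a)}.
\]
This is the image of $t$ under the M\"obius transformation taking $a,b,c$ to $0,1,\infty$. Let $C(A)$ be the set of these values for distinct $a,b,c,t\in A$. Over $\mathbb C$, Rudnev~\cite{Rudnev} proved that $C(A)$ has at least $|A|^{24/11-o(1)}$ elements. For small sets in positive characteristic, Murphy, Petridis, Roche-Newton, Rudnev and Shkredov~\cite{MPRRS} obtained the exponent $8/5$, and the new point--line incidence theorem readily raises this to $2-o(1)$. We recover the complex bound.

\begin{theorem}\label{thm:cross}
Let $\F$ be a field of characteristic $p$, and let $A\subseteq\F$ have size $n$, where $5\le n<p^{1/4}$. Then
\[
 |C(A)|\gg n^{24/11}(\log n)^{-6/11}.
\]
\end{theorem}

Rudnev's proof uses two incidence theorems. One is the Szemer\'edi--Trotter theorem. The other is an estimate of Solymosi and Tardos~\cite{ST07} for M\"obius transformations, whose proof uses a geometric partition of the complex plane. Call $\gamma\in\PGL_2(\F)$ \emph{$k$-rich} if $\gamma(a)\in A$ for at least $k$ elements $a\in A$. Our main technical result is the Solymosi--Tardos estimate in positive characteristic.

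\begin{theorem}\label{thm:rich}
Let $\F$ be a field of characteristic $p$, and let $A\subseteq\F$ have size $n<p^{1/4}$. For $3\le k\le n$, the number of $k$-rich elements of $\PGL_2(\F)$ is $O(n^6/k^5)$.
\end{theorem}

We regard transformations as points of three-space, so that each condition $\gamma(a)=b$ defines a plane. Following Lewko's treatment of lines~\cite{Lewko}, we construct a polynomial vanishing on these planes, with an extra variable standing for $a$. At a rich point, the low-order Taylor coefficients have more roots in the extra variable than their degrees allow. They therefore vanish identically, which forces high multiplicity along a pencil of auxiliary planes. Unlike in the planar case, the points of high multiplicity can form curves, and we need a sharp bound for the degree of these curves.

We do not prove the unbounded growth conjecture, and our results say nothing about subgroups of bounded index. Section~\ref{subsec:comparison} describes the limits of the method.

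\medskip

Section~\ref{sec:framework} states the results that we quote and proves the multiplicity estimate. Theorem~\ref{thm:rich} is proved in Section~\ref{sec:rich}, and Theorem~\ref{thm:cross} in Section~\ref{sec:cross}. Section~\ref{sec:difference} contains the proofs of Theorems~\ref{thm:growth} and~\ref{thm:subgroup}.

\subsection*{Notation}
We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le cV$ for a constant $c$, which is absolute unless a subscript indicates otherwise. For sets $Q,Q'$ of nonzero field elements, $QQ'$ and $Q/Q'$ are the product set and the ratio set. A polynomial has \emph{multiplicity at least $\mu$} at a point if its Taylor expansion there has no terms of degree less than $\mu$. The zero polynomial has this property for every $\mu$.

\section{Incidence and multiplicity tools}\label{sec:framework}

\subsection{Quoted results}
We use Lewko's incidence theorem in the following form.

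\begin{theorem}[{\cite[Theorem~1]{Lewko}}]\label{thm:lewko}
In the affine plane over a field of characteristic $p$, the number of incidences between $M$ points and $N$ lines is at most
\[
 3(MN)^{2/3}+M+N+\frac{2MN}{p}.
\]
\end{theorem}

We also use the Pl\"unnecke--Ruzsa inequality~\cite[Section~6.5]{TV}. If $Q$ is a finite nonempty subset of a multiplicative abelian group and $|QQ|\le K|Q|$, then
\begin{equation}\label{eq:plunnecke}
 |(QQQ)/(QQ)|\le K^5|Q|.
\end{equation}

Finally, we use B\'ezout's inequality with multiplicities~\cite[Section~12.3]{Fulton}. Let $G_1,\dots,G_r$ be polynomials of degree at most $D$ in $r$ variables over an algebraically closed field. Then
\begin{equation}\label{eq:bezout}
 \sum_q\dim\mathcal O_q/(G_1,\dots,G_r)\le D^r,
\end{equation}
where $q$ runs over their isolated common zeros and $\mathcal O_q$ is the local ring of affine space at $q$. The common zero set is allowed to have components of positive dimension.

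\subsection{Multiplicities along parallel planes}
Let $\mathbb K$ be algebraically closed of characteristic $p$, and use coordinates $X,Y,Z$ on $\mathbb K^3$. The \emph{horizontal multiplicity} of $F\in\mathbb K[X,Y,Z]$ at $(a,b,c)$ is the multiplicity of $F(X,Y,c)$ at $(a,b)$. A curve is \emph{horizontal} if $Z$ is constant on it.

\begin{proposition}\label{prop:multiplicity}
Let $D,\nu\ge1$ be integers with $D^2<p$, and let $F\in\mathbb K[X,Y,Z]$ be nonzero and squarefree of degree at most $D$. Let $\mathcal Q\subseteq\mathbb K^3$ be a finite set of points with distinct $Z$-coordinates, at each of which $F$ has horizontal multiplicity at least $2\nu$. Then all but at most
\[
 D+\frac{D^2}{\nu}+\frac{2D^3}{\nu^2}
\]
points of $\mathcal Q$ lie on a union of irreducible curves of total degree at most $D^2/\nu^2$.
\end{proposition}

\begin{proof}
The factors of $F$ involving only $Z$ vanish at no more than $D$ points of $\mathcal Q$. Discard these points and divide by these factors. This does not change the horizontal multiplicity at the remaining points. We may assume that some point remains, so that $F$ is nonconstant and $2\nu\le D$.

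Every irreducible factor $P$ of $F$ now involves $X$ or $Y$. Since $\deg P<p$, the derivatives $P_X$ and $P_Y$ are not both zero. Choose $\alpha,\beta\in\mathbb K$ such that $\alpha P_X+\beta P_Y\ne0$ for every such $P$, and put
\[
 G=\alpha F_X+\beta F_Y.
\]
We have $G\equiv(F/P)(\alpha P_X+\beta P_Y)\pmod P$. The first factor is prime to $P$ because $F$ is squarefree, and the second is nonzero of smaller degree than $P$. Thus $F$ and $G$ are coprime.

Let $\mathcal W$ be the span of the derivatives $\partial_X^i\partial_Y^jF$ with $i+j\le\nu$, and let $V$ be their common zero set. Then
\[
 \mathcal Q\subseteq V\subseteq\{F=G=0\}.
\]
Hence $V$ consists of finitely many points and finitely many irreducible curves, each of degree at most $D^2$. At every point of $V$, both $F$ and $G$ have horizontal multiplicity at least $\nu$.

\emph{Isolated points.} Choose three general elements $G_1,G_2,G_3$ of $\mathcal W$. Since $\mathcal W$ has no common zero outside $V$, they have only finitely many common zeros outside $V$. Each isolated point of $V$ is therefore an isolated common zero of $G_1,G_2,G_3$. If such a point $q=(a,b,c)$ belongs to $\mathcal Q$, then each $G_i$ has horizontal multiplicity at least $2\nu-\nu=\nu$ at $q$. In other words,
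\[
 (G_1,G_2,G_3)\subseteq(Z-c)+(X-a,Y-b)^\nu.
\]
So $q$ contributes at least $\binom{\nu+1}2\ge\nu^2/2$ to the sum in~\eqref{eq:bezout}. At most $2D^3/\nu^2$ points of $\mathcal Q$ are isolated in $V$.

\emph{Curves.} Let $\Gamma\subseteq V$ be an irreducible curve that is not horizontal. The function $Z$ on $\Gamma$ has degree at most $D^2<p$, so it is separable. Thus, at all but finitely many points $q=(a,b,c)$ of $\Gamma$, the curve is smooth and $Z-c$ is a local parameter. At such a point, $\Gamma$ is given by $X=\varphi$ and $Y=\psi$ for some $\varphi,\psi\in\mathbb K[[Z-c]]$. Taylor's formula gives
\[
 F=\sum_{i+j\le D}\frac{(\partial_X^i\partial_Y^jF)(\varphi,\psi,Z)}{i!\,j!}(X-\varphi)^i(Y-\psi)^j.
\]
The terms with $i+j\le\nu$ vanish because $\Gamma\subseteq V$. Hence $F$ and $G$ belong to $(X-\varphi,Y-\psi)^\nu$. In particular, both have multiplicity at least $\nu$ at $q$ as polynomials in three variables.

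Now take a general plane $\Lambda$. It is not horizontal and meets $\{F=G=0\}$ in a finite set. It meets each irreducible curve $\Gamma\subseteq V$ in $\deg\Gamma$ distinct points, none of which lies on another such curve or in the finite sets excluded above. Let $q\in\Lambda\cap\Gamma$. If $\Gamma$ is not horizontal, then $F|_\Lambda$ and $G|_\Lambda$ both have multiplicity at least $\nu$ at $q$, so their intersection number there is at least $\nu^2$. If $\Gamma$ is horizontal, then both vanish to order at least $\nu$ on the horizontal line of $\Lambda$ through $q$, so their intersection number is at least $\nu$. Applying~\eqref{eq:bezout} in $\Lambda$, we obtain
\[
 \nu\sum_{\Gamma\text{ horizontal}}\deg\Gamma+\nu^2\sum_{\Gamma\text{ not horizontal}}\deg\Gamma\le D^2.
\]
A horizontal curve contains at most one point of $\mathcal Q$, so the horizontal curves account for at most $D^2/\nu$ points. The other curves have total degree at most $D^2/\nu^2$.
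\end{proof}

\section{Rich M\"obius transformations}\label{sec:rich}

In this section $\F$, $A$, $n$ and $k$ are as in Theorem~\ref{thm:rich}. A M\"obius transformation is determined by its values at three points, so at most $n^6$ transformations are $3$-rich. We may therefore assume that $6\le k\le n$.

\subsection{Points and planes}
Let $\tau$ be transcendental over $\F$, and put
\[
 \mathbb E=\F(\tau),\qquad \iota(t)=\frac1{t-\tau},\qquad B=\iota(A).
\]
If $\gamma\in\PGL_2(\F)$, then $\gamma(\infty)\ne\tau$, so $\iota\circ\gamma$ does not fix $\infty$. It can thus be written uniquely as
\[
 g_\xi(t)=-\frac{\xi_1t+\xi_3}{t+\xi_2},\qquad \xi=(\xi_1,\xi_2,\xi_3)\in\mathbb E^3,\quad \xi_3\ne\xi_1\xi_2.
\]
Let $\Xi$ be the set of points $\xi$ that arise from $k$-rich transformations. For $(a,b)\in A\times B$, define the plane
\[
 \Pi_{a,b}:\quad ax_1+bx_2+x_3+ab=0.
\]
A point $\xi\in\Xi$ lies on $\Pi_{a,b}$ if and only if $g_\xi(a)=b$. Hence each point of $\Xi$ lies on at least $k$ of these $n^2$ planes, and the corresponding values of $a$ are distinct.

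\begin{lemma}\label{lem:curve}
An irreducible curve of degree $\delta$ in projective three-space, over any algebraically closed extension of $\mathbb E$, contains at most $\delta n^2/(k-2)$ points of $\Xi$.
\end{lemma}

\begin{proof}
We may assume that the curve contains some $\xi\in\Xi$. The pairs $(a,b)$ with $\xi\in\Pi_{a,b}$ lie on the irreducible conic
\[
 (a+\xi_2)(b+\xi_1)=\xi_1\xi_2-\xi_3.
\]
No three of them are collinear, so any three of the vectors $(a,b,1)$ are linearly independent. Three of our planes through $\xi$ therefore meet only at $\xi$, and at most two of the planes contain the curve. Each of the other planes meets the curve in at most $\delta$ points, while each point of $\Xi$ on the curve lies on at least $k-2$ of them.
\end{proof}

\subsection{The auxiliary polynomial}
Set
\[
 D=\lfloor6n^2/k\rfloor,\qquad e=\lfloor k/2\rfloor,\qquad \nu=\lfloor(k-e)/2\rfloor.
\]
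Since $k\ge6$, we have $D^2\le n^4<p$ and $\nu\ge k/6$. Write $x=(x_1,x_2,x_3)$, and let $z$ be another indeterminate.

\begin{lemma}\label{lem:auxiliary}
There is a nonzero squarefree $S\in\mathbb E[x,z]$, of total degree at most $D$ in $x$ and degree at most $e$ in $z$, such that $S(x,a)$ vanishes identically on $\Pi_{a,b}$ for every $(a,b)\in A\times B$.
\end{lemma}

\begin{proof}
There are $(e+1)\binom{D+3}3$ coefficients, and each plane imposes at most $\binom{D+2}2$ homogeneous linear conditions. The inequality $(e+1)(D+3)>3n^2$ shows that there is a nonzero solution. Replace it by the product of its distinct irreducible factors. The degrees do not increase, and the vanishing persists because the coordinate ring of a plane is an integral domain.
\end{proof}

For $\xi\in\Xi$, define
\[
 \Phi_\xi(s,t;z)=\xi+s\,(1,0,-z)+t\,(0,\ z+\xi_2,\ z\xi_1+\xi_3).
\]
Over $\mathbb E(z)$, this is an affine parametrization of the plane
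\begin{equation}\label{eq:leaf}
 \Lambda_\xi:\quad zx_1+x_3=-g_\xi(z)\,(z+x_2),
\end{equation}
and it takes $(0,0)$ to $\xi$.

\begin{lemma}\label{lem:contact}
For every $\xi\in\Xi$, the restriction of $S\in\mathbb E(z)[x]$ to $\Lambda_\xi$ has multiplicity at least $2\nu$ at $\xi$.
\end{lemma}

\begin{proof}
Expand
\[
 S(\Phi_\xi(s,t;z),z)=\sum_{i,j\ge0}c_{ij}(z)s^it^j.
\]
The point $\xi$ does not depend on $z$, and the two direction vectors have degree at most one in $z$. Hence $\deg c_{ij}\le e+i+j$.

Suppose that $g_\xi(a)=b$ with $(a,b)\in A\times B$. Substitution shows that $\Phi_\xi(s,t;a)$ lies on $\Pi_{a,b}$ for all $s$ and $t$. Lemma~\ref{lem:auxiliary} then gives $c_{ij}(a)=0$ for all $i$ and $j$. Each $c_{ij}$ thus has at least $k$ distinct roots, and so is the zero polynomial when $i+j<k-e$. As $2\nu\le k-e$, the lemma follows.
\end{proof}

\subsection{Counting the transformations}
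The planes $\Lambda_\xi$ belong to a single pencil. Sending its axis to infinity makes them parallel.

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Let $\mathbb K$ be an algebraic closure of $\mathbb E(z)$. We first check that $S$ is squarefree in $\mathbb K[x]$. By Gauss's lemma, it is squarefree in $\mathbb E(z)[x]$. Each of its irreducible factors there has degree less than $p$, and is therefore coprime to one of its own partial derivatives. Coprimality is preserved by field extension, so these factors remain squarefree and pairwise coprime over $\mathbb K$.

Make the invertible projective change of coordinates
\[
 X=\frac{x_1}{z+x_2},\qquad Y=\frac1{z+x_2},\qquad Z=\frac{zx_1+x_3}{z+x_2}.
\]
If $D_0\le D$ is the total degree of $S$ in $x$, then $F=Y^{D_0}S$ is a nonzero polynomial in $X,Y,Z$ of degree at most $D$. It is squarefree, being a dehomogenization of the homogenization of $S$.

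For $\xi\in\Xi$ we have $z+\xi_2\ne0$, so $\xi$ corresponds to a point $q_\xi$ of the new affine chart. Its $Z$-coordinate is $-g_\xi(z)$. These coordinates are distinct, since distinct transformations are distinct rational functions of $z$. By~\eqref{eq:leaf}, the plane $\Lambda_\xi$ becomes the horizontal plane through $q_\xi$. Since $Y$ is nonzero at $q_\xi$, Lemma~\ref{lem:contact} shows that $F$ has horizontal multiplicity at least $2\nu$ there.

Apply Proposition~\ref{prop:multiplicity} to the points $q_\xi$, and apply Lemma~\ref{lem:curve} to the resulting curves, whose degrees do not depend on the projective coordinates. We obtain
\[
 |\Xi|\le D+\frac{D^2}\nu+\frac{2D^3}{\nu^2}+\frac{D^2}{\nu^2}\cdot\frac{n^2}{k-2}
 \ll\frac{n^2}k+\frac{n^4}{k^3}+\frac{n^6}{k^5}.
\]
The last term dominates because $k\le n$.
\end{proof}

\begin{remark}
The exponent $5$ cannot be increased. An arithmetic progression of length $n$ has $\gg n$ translations that are $\lfloor n/2\rfloor$-rich.
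\end{remark}

\section{Cross-ratios}\label{sec:cross}

With Theorem~\ref{thm:rich} available, we can follow Rudnev's argument~\cite{Rudnev}, which bounds the number of projective classes of quintuples from below and from above. We give a version for dense families of quintuples.

\begin{proposition}\label{prop:cross}
Let $\F$ have characteristic $p$, let $A\subseteq\F$ have size $n$ with $5\le n<p^{1/4}$, and let $0<\theta\le1$. Let $\mathcal T$ be a set of at least $\theta n^5$ ordered quintuples of distinct elements of $A$. Suppose that a finite set $C\subseteq\F$ contains $C(\{a_1,\dots,a_5\})$ for every $(a_1,\dots,a_5)\in\mathcal T$. Then
\[
 |C|\gg\Bigl(\frac{\theta^2n^4}{\log n}\Bigr)^{6/11}.
\]
\end{proposition}

\begin{proof}
We may assume that $|C|\le p^{3/4}$, since otherwise $|C|>n^3$. Define
\[
 \pi(a_1,\dots,a_5)=\bigl([a_1,a_2,a_3;a_4],\ [a_1,a_2,a_3;a_5]\bigr),\qquad \mathcal P=\pi(\mathcal T).
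\]

Two quintuples have the same image under $\pi$ exactly when a M\"obius transformation takes the first to the second. A transformation that sends exactly $k$ elements of $A$ into $A$ accounts for at most $k^5$ such pairs, and for none if $k<5$. By Theorem~\ref{thm:rich}, each dyadic range of $k$ contributes $O(n^6)$ pairs, so there are $O(n^6\log n)$ pairs in all. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
 |\mathcal P|\gg\frac{\theta^2n^4}{\log n}.
\end{equation}

For the upper bound, let $(x,y)=\pi(a_1,\dots,a_5)\in\mathcal P$. Then $x,y\in C\setminus\{0,1\}$. By the M\"obius invariance of the cross-ratio, we also have
\[
 \frac xy=[a_1,a_5,a_3;a_4]\in C,\qquad \frac{1-x}{1-y}=[a_2,a_5,a_3;a_4]\in C.
\]
There are at least $|\mathcal P|^2/|C|$ triples $(x,y,y')$ with $(x,y),(x,y')\in\mathcal P$, again by Cauchy--Schwarz. For each of them, the point
\[
 (u,v)=\Bigl(\frac xy,\ \frac{1-x}{1-y'}\Bigr)\in C\times C
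\]
lies on the line $yu+(1-y')v=1$. The line determines $y$ and $y'$, and the point then determines $x$. Thus distinct triples give distinct incidences between $|C|^2$ points and at most $|C|^2$ lines. Theorem~\ref{thm:lewko} yields
\[
 \frac{|\mathcal P|^2}{|C|}\le3|C|^{8/3}+2|C|^2+\frac{2|C|^4}p\le7|C|^{8/3}.
\]
Hence $|C|\gg|\mathcal P|^{6/11}$, and~\eqref{eq:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Apply Proposition~\ref{prop:cross} with $C=C(A)$ and with $\mathcal T$ the set of all quintuples of distinct elements. We may take $\theta=5!/5^5$.
\end{proof}

\section{Difference sets}\label{sec:difference}

The link between cross-ratios and products of differences is the identity
\begin{equation}\label{eq:one-minus}
 1-[a,b,c;t]=\frac{(t-b)(a-c)}{(t-c)(a-b)}=[b,a,c;t].
\end{equation}

\subsection{Iterated products}
The next lemma is a standard consequence of a Szemer\'edi--Trotter bound. For a subgroup, it reduces to the Garc\'ia--Voloch estimate with a larger constant.

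\begin{lemma}\label{lem:unit}
Let $Q\subseteq\Fps$ be nonempty, with $|Q|\le p^{3/4}$ and $|QQ|\le K|Q|$. If $C$ and $1-C$ are both contained in $(QQ)/(QQ)$, then
\[
 |C|\le7K^{10}|Q|^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $U=(QQQ)/(QQ)$, so that $|U|\le K^5|Q|$ by~\eqref{eq:plunnecke}. For $q,q'\in Q$, the line $u/q+v/q'=1$ contains the $|C|$ points $(qc,q'(1-c))$ with $c\in C$. All of them belong to $U\times U$. Apply Theorem~\ref{thm:lewko} to $U\times U$ and these $|Q|^2$ lines, and divide by $|Q|^2$. This gives
\[
 |C|\le3K^{20/3}|Q|^{2/3}+K^{10}+1+\frac{2K^{10}|Q|^2}p.
\]
Since $K\ge1$ and $|Q|^2/p\le|Q|^{2/3}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume that $\varepsilon\le3/11$ and, after adjusting the implied constant, that $n=|A|\ge5$ and $p>5^4$. Put $J=\lceil120/\varepsilon\rceil$ and $k=2^J$.

Suppose first that $n<p^{1/4}$. For $0\le j\le J$, let $Q_j=(A-A)^{(2^j)}$. Then $Q_{j+1}=Q_jQ_j$, and the sizes $|Q_j|$ are nondecreasing. We may assume that $|Q_J|\le\min\{n^4,p^{3/4}\}$, as otherwise there is nothing to prove. There is then an index $j<J$ with
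\[
 |Q_jQ_j|\le n^{4/J}|Q_j|.
\]
Multiplying numerators and denominators by a common factor shows that $Q_0/Q_0\subseteq Q_j/Q_j$. By~\eqref{eq:one-minus}, both $C(A)$ and $1-C(A)$ therefore lie in $(Q_jQ_j)/(Q_jQ_j)$. Theorem~\ref{thm:cross} and Lemma~\ref{lem:unit} give
\[
 n^{24/11}(\log n)^{-6/11}\ll n^{40/J}|Q_J|^{2/3}.
\]
Consequently,
\[
 |Q_J|\gg n^{36/11-60/J}(\log n)^{-9/11}\gg_\varepsilon n^{36/11-\varepsilon}.
\]

If $n>p^{1/4}$, apply the case just proved to a subset of $A$ of size $\lfloor p^{1/4}\rfloor$. Since $36/11-\varepsilon\ge3$, we obtain $|(A-A)^{(k)}|\gg_\varepsilon p^{3/4}$.
\end{proof}

\subsection{Subgroups and a stability refinement}
We prove Theorem~\ref{thm:subgroup} in a form that allows many differences to lie outside the subgroup.

\begin{theorem}\label{thm:stability}
Let $\eta>0$, and let $H\le\Fps$ have order $d\le p^{3/4}$, with $-1\in H$. Let $A\subseteq\Fp$ have size $n\ge2$. If $a-b\in H$ for at least $(\frac34+\eta)\binom n2$ unordered pairs $\{a,b\}\subseteq A$, then
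\[
 n\ll_\eta d^{11/36}(\log2d)^{1/4}.
\]
\end{theorem}

\begin{proof}
We may assume that $n$, and hence $p$, is large in terms of $\eta$. Join two elements of $A$ when their difference lies in $H$. The supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES} states that a sufficiently large graph of edge density at least $\frac34+\eta$ contains at least $\theta n^5$ copies of $K_5$, where $\theta=\theta(\eta)>0$. Let $\mathcal T$ be the set of ordered quintuples that span such a copy. By~\eqref{eq:one-minus}, all their cross-ratios lie in $C=H\cap(1-H)$.

If $n<p^{1/4}$, apply Proposition~\ref{prop:cross}, and then Lemma~\ref{lem:unit} with $Q=H$ and $K=1$. This gives
\begin{equation}\label{eq:final}
 n^{24/11}(\log n)^{-6/11}\ll_\eta|C|\le7d^{2/3}.
\end{equation}
In particular $\log n\ll_\eta\log2d$, and the stated bound follows.

If $n>p^{1/4}$, then by averaging some subset of size $\lfloor p^{1/4}\rfloor$ also has edge density at least $\frac34+\eta$. Inequality~\eqref{eq:final} for this subset gives $p^{6/11}(\log p)^{-6/11}\ll_\eta p^{1/2}$, which is impossible for large $p$.
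\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
We may assume that $|A|\ge2$. Then $H$ contains a difference and its negative, so $-1\in H$. Apply Theorem~\ref{thm:stability} with $\eta=1/4$.
\end{proof}

\subsection{Comparison with previous approaches}\label{subsec:comparison}
Incidence bounds for curves in positive characteristic have usually been deduced from bounds for lines; see Warren and Wheeler~\cite{WW} for M\"obius transformations and Makhul and Warren~\cite{MW} for curves of fixed degree. In our setting, the transformations taking a fixed $a$ to a fixed $b$ become lines once $a$ and $b$ are sent to infinity. With Theorem~\ref{thm:lewko}, this reduction bounds the number of $k$-rich transformations by $O(n^6/k^4)$. That estimate gives only $|\mathcal P|\gg\theta^2n^3$ in place of~\eqref{eq:lower}, which is too weak to produce even $n^2$ cross-ratios. The additional factor $k$ in Theorem~\ref{thm:rich} is what carries us past the cubic threshold.

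The extra variable in Lemma~\ref{lem:auxiliary} and the degree comparison in Lemma~\ref{lem:contact} adapt Lewko's argument from lines to planes. Proposition~\ref{prop:multiplicity} and Lemma~\ref{lem:curve} handle the curves that appear in three dimensions. The passage from rich transformations to cross-ratios is Rudnev's, and the use of the symmetry $c\mapsto1-c$ follows Shkredov~\cite{Sh16}.

Any improvement of Theorem~\ref{thm:cross} would improve Theorems~\ref{thm:growth} and~\ref{thm:subgroup}. However, an arithmetic progression has only $O(n^3)$ cross-ratios. A general lower bound for $|C(A)|$, combined with Lemma~\ref{lem:unit}, can therefore give at best the exponents $9/2$ and $2/9$. Unbounded growth will require a different idea.

\end{document}
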